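# Periodic Branching Billiards and the Dirichlet-to-Neumann Operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two Schrödinger operators are coupled along a common boundary, and the billiard flow of one or both is periodic. Ivrii showed that the eigenvalue counting function then has two-term asymptotics with a non-Weyl correction. We give a short stationary proof. The correction comes from the determinant of a matrix of size at most four, and periodicity is needed on one energy level only.

## 0. Introduction

When two operators are coupled along a boundary, a ray hitting it splits into a reflected and a refracted ray. The main result of Ivrii's paper [1] is an asymptotic formula for such problems, with an oscillating correction and remainder $o(h^{1-d})$. It has two forms: one flow is periodic and the other carries energy away (Theorem 3.4 there), or both flows are periodic (Theorem 4.3). The correction without branching is due to Safarov [4], who also treated the non-periodic transmission problem [5]. The method of [1] is to follow the propagator for arbitrarily long times, compute its trace at every return, sum these traces and apply a Tauberian theorem.

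We prove both forms at once, without the branching propagator. We quote two standard facts: Weyl's law for the Dirichlet problem, and geometric optics along one transversal segment. Neither involves branching or a correction term. We use the dynamics only on the given energy level, as Problems 3.8 and 4.6 of [1] request. The finer local remainder estimate for non-branching flows [1, Theorem 2.6] is a separate result and is not considered here.

Several ingredients are known. Counting eigenvalues through the Dirichlet-to-Neumann operator goes back to Friedlander [6] (see also [7]). Hassell and Ivrii [8] use this link in the opposite direction. The determinant $\det(1-S)$ is the secular function of the transfer operator method [9, 10] and of quantum graphs [11]. The Cauchy laws in Section 5 reflect a classical property of Herglotz functions [12].

## 1. Discussion and plan

Our goal is the formula

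$$N(\tau)=\mathcal N_1(\tau)+\mathcal N_2(\tau)+(2\pi h)^{1-d}\Big(\kappa+\frac12\int_{\mathcal H}\Upsilon(S_h(z))\,dz\Big)+o(h^{1-d}).\tag{1.1}$$

Here $\mathcal N_j$ are the two-term Weyl expressions for the Dirichlet problems, and $\kappa$ is the Weyl contribution of the coupling. The matrix $S_h$ is the monodromy of a closed branching billiard, and $\Upsilon$ is the harmonic extension of the sawtooth function.

In Section 2 we show that $N$ exceeds the Dirichlet counting function, in effect, by the number of negative eigenvalues of a boundary operator $M$.

In Section 3 we move the energy to $\tau+hw$ with $\operatorname{Im}w>0$. There $M$ is bounded, so its traces follow by dominated convergence from its action on wave packets at *almost every* point. Glancing and dead-end rays therefore need no analysis. The action is given by an explicit matrix $\mathbf m$, and

$$\det\mathbf m=\det\mathbf m_0\cdot\frac{\det(1-S)}{\det(1-S^D)}.\tag{1.2}$$

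The first factor produces $\kappa$ and the numerator produces the correction. In Section 4 we identify the contribution of the denominator with the oscillation of the Dirichlet counting function. In Section 5 these two cancel, and we return to real energy.

Throughout, $c_h=(2\pi h)^{d-1}$, the norm $\|\cdot\|_1$ is the semiclassical $H^1$ norm, and $P_w(s)=\pi^{-1}\operatorname{Im}w\,|s-w|^{-2}$.

## 2. Reduction to the boundary

### 2.1 Operators and billiards

Let $X_1,X_2$ be compact Riemannian manifolds of dimension $d\ge2$ with common boundary $Y$. The metrics need not agree on $Y$. Let

$$A_j=(ih\,d+\alpha_j)^*(ih\,d+\alpha_j)+V_j+hW_j,\qquad a_j=|\xi-\alpha_j|^2+V_j,$$

with smooth real coefficients. We fix $\tau$ and make the usual microhyperbolicity assumption that $\tau$ is a regular value of $V_j$ and of $V_j|_Y$. The surface $\Sigma_j=\{a_j=\tau\}$ carries the Liouville measure $\mu_j$.

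Normal coordinates, half-densities and a change of gauge give $A_j=-h^2\partial_1^2+R_j(x_1,y,hD_y)$ in a collar $[0,\delta)\times Y$. Put $\gamma u=u|_{x_1=0}$ and $\nu u=-h\partial_1u|_{x_1=0}$. Then

$$q_j(u,v)=(A_ju,v)+h(\nu u,\gamma v)\tag{2.1}$$

extends to a Hermitian form on $H^1(X_j)$.

The coupling is given by a subbundle $E\subset Y\times\mathbb C^2$, with inclusion $e$, and a symmetric $h$-pseudodifferential operator $B$ of order at most one on its sections, with principal symbol $b$. Our operator $A$ is defined by the form

$$q[u]=q_1[u_1]+q_2[u_2]+h(B\gamma u,\gamma u),\qquad u=(u_1,u_2)\in H^1,\quad \gamma u\in E.$$

We assume ellipticity in the form $q[u]\ge c\|u\|_1^2-C\|u\|^2$. This covers transmission, Dirichlet, Neumann and Robin conditions. Let $N(\lambda)$ be the number of eigenvalues of $A$ below $\lambda$. Let $N_j^D$ be the same function for $A_j$ with the Dirichlet condition, and $N^D=N_1^D+N_2^D$.

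For $z\in T^*Y$ let $a_j'(z)$ be the principal symbol of $R_j$ at $x_1=0$, and put

$$\mathcal H_j=\{a_j'<\tau\},\qquad r_j=(\tau-a_j')_+^{1/2},\qquad p_j=(a_j'-\tau)_+^{1/2}.$$

The glancing set $\{a_j'=\tau\}$ is null. By the theorems of Liouville and Sard, the trajectory entering $X_j$ over almost any $z\in\mathcal H_j$ returns transversally to $Y$, at a point $\Phi_j(z)$ after a time $t_j(z)$. We call this segment a *leg*. The map $\Phi_j$ preserves the measure $dz$.

As in [1], let $\varrho$ be the antipodal map, a smooth involution of $T^*Y$ whose fixed points form a null set. We call $X_j$ *periodic* if almost every point of $\Sigma_j$ lies on a leg and $\Phi_j=\varrho$ on $\mathcal H_j$. There are two cases.

**(I)** $X_1$ is periodic, the periodic billiards in $\Sigma_2$ have measure zero, and $\Phi_1\Phi_2=\Phi_2\Phi_1$. We put $\mathcal H=\mathcal H_1$.

**(II)** Both manifolds are periodic. We put $\mathcal H=\mathcal H_1\cup\mathcal H_2$.

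In case (I), commutation is used only for the following consequence.

**(2.2)** For almost every $z$, no composition of $\Phi_1$ and $\Phi_2$ that contains $\Phi_2$ fixes $z$.

Indeed, applying such a composition twice would give $\Phi_2^{2n}z=z$ with $n\ge1$.

Write $r=\operatorname{diag}(r_1,r_2)$ and $p=\operatorname{diag}(p_1,p_2)$. We assume that

$$m_0(z)=e^*(p-ir)e+b\quad\text{is invertible for almost every }z.\tag{2.3}$$

This is condition (3.5) of [1]: the boundary condition has no solution made only of outgoing and decaying exponentials. The reflection–refraction matrix is

$$\varkappa=-1-2i\,r^{1/2}e\,m_0^{-1}e^*r^{1/2}.\tag{2.4}$$

It is unitary because $m_0^*-m_0=2i\,e^*re$.

### 2.2 Two standard facts

Put

$$\mathcal N_j(\lambda)=\frac{\operatorname{mes}\{a_j<\lambda\}}{(2\pi h)^{d}}-\frac1{c_h}\Big(\frac1{2\pi}\int_{a_j=\lambda}W_j\,d\mu_j+\frac14\operatorname{mes}\{a_j'<\lambda\}\Big).$$

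**Proposition 2.1** (Weyl's law; [2, §§7.2–7.4], surveyed in [3, §2.2]). *Statements (a) and (b) hold uniformly for $\lambda$ near $\tau$.*

*(a) $N_j^D(\lambda)=\mathcal N_j(\lambda)+O(h^{1-d})$.*

*(b) If $\hat\chi\in C_0^\infty$ equals $1$ near $0$ and has small enough support, then $\int N_j^D(\lambda+hs)\chi(s)\,ds=\mathcal N_j(\lambda)+o(h^{1-d})$.*

*(c) If the periodic billiards in $\Sigma_j$ have measure zero, then $N_j^D(\tau+hs)=\mathcal N_j(\tau+hs)+o(h^{1-d})$ for each fixed $s$.*

The shift by $hs$ in (c) amounts to replacing $W_j$ by $W_j-s$.

A *packet at $z$* is a family $f=f_h$, bounded in $L^2(Y)$, such that $f-\operatorname{Op}(\psi)f\to0$ in all semiclassical Sobolev norms whenever $\psi\in C_0^\infty(T^*Y)$ equals $1$ near $z$. Up to $o(1)$, a pseudodifferential operator multiplies a packet by the value of its principal symbol at $z$. Packets at different points are asymptotically orthogonal.

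**Proposition 2.2** (geometric optics; [13, §4], [14, Chapters 10–12]). *Let a leg join $z$ to $z'=\Phi_jz$. There is a Fourier integral operator $\mathcal F_j$, associated with $\Phi_j$ and unitary near $z$ modulo $O(h)$, with the following property. Let $w\in\mathbb C$, let $f$ be a packet at $z$, and put $f'=e^{iwt_j(z)}\mathcal F_jf$, a packet at $z'$. Then there is $u$ with $(A_j-\tau-hw)u=O(h^\infty)$ in $X_j$ and, modulo $o(1)$ in $\|\cdot\|_1$,*

$$\gamma u=r_j(z)^{-1/2}f+r_j(z')^{-1/2}f',\qquad \nu u=-ir_j(z)^{1/2}f+ir_j(z')^{1/2}f'.$$

Here $u$ is the microlocal solution along the leg, prolonged slightly past $Y$ and cut off outside $X_j$. Unitarity expresses conservation of flux, and the factor $e^{iwt_j}$ comes from the transport equation.

### 2.3 Counting on the boundary

Let $D$ be $h^2$ times a connection Laplacian on $Y\times\mathbb C^2$ that preserves $E$, with principal symbol $|\eta|^2$. Fix a large $L$ such that $K=\{|\eta|^2<2L\}$ contains the closures of $\mathcal H_1$ and $\mathcal H_2$. Let $\mathbb V$ be the space of sections of $E$ on which $D\le2L$, and $\Pi$ the orthogonal projector onto it. Then $\dim\mathbb V=O(h^{1-d})$.

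Define the Dirichlet-to-Neumann operator by $\Lambda_j(w)\gamma u=\nu u$ for solutions of $(A_j-\tau-hw)u=0$. By (2.1),

$$\operatorname{Im}(\Lambda_j(w)\gamma u,\gamma u)=-\operatorname{Im}w\,\|u\|^2.\tag{2.5}$$

The operator

$$M(w)=\Pi\big(\Lambda_1(w)\oplus\Lambda_2(w)+B\big)\Pi\quad\text{on }\mathbb V$$

is meromorphic in $w$. It satisfies $M(\bar w)=M(w)^*$, and $\operatorname{Im}M(w)\le0$ for $\operatorname{Im}w>0$.

For a Hermitian matrix, let $\operatorname{ind}$ be the number of negative eigenvalues. Let $N_L$ be the counting function of the form $q$ restricted by the condition $\gamma u\in\mathbb V$.

**Proposition 2.3.** *For real $s$ with $\tau+hs$ outside the Dirichlet spectrum,*

$$N_L(\tau+hs)=N^D(\tau+hs)+\operatorname{ind}M(s).\tag{2.6}$$

*If $L$ is large, then for $\lambda\le\tau+1$,*

$$N_L(\lambda)\le N(\lambda)\le N_L(\lambda+Ch^2).\tag{2.7}$$

*Proof.* Let $\lambda=\tau+hs$. The restricted form domain is the direct sum of $H_0^1$ and the space of solutions of $(A_j-\lambda)u_j=0$ with $\gamma u\in\mathbb V$. By (2.1) the two summands are orthogonal for $q-\lambda$, and on the second this form equals $h(M(s)\gamma u,\gamma u)$. This gives (2.6).

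The first inequality in (2.7) follows from min-max. For the second we use IMS localization. Regard $u$ in the collar as a $\mathbb C^2$-valued function, and put

$$J_1=\cos\theta,\qquad J_2=\sin\theta,\qquad\theta=\tfrac\pi2\,\zeta(x_1)\,\psi(D/L).$$

Here $\zeta$ is a collar cut-off with $\zeta(0)=1$, and $\psi$ is smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The $J_n$ preserve the form domain and have scalar principal symbols, so their double commutators with $R_1\oplus R_2$ and $B$ are $O(h^2)$. Together with $h\|\gamma u\|^2\le C\|u\|_1^2$, this gives

$$q[J_1u]+q[J_2u]=q[u]+O(h^2)\|u\|_1^2.$$

We have $\gamma J_1u\in\mathbb V$. Also $\|J_2u\|_1^2\ge cL\|J_2u\|^2$, so $q[J_2u]\ge(\tau+2)\|J_2u\|^2$ for large $L$.

On the spectral subspace of $A$ below $\lambda$ we have $\|u\|_1\le C\|u\|$. Hence $q[J_1u]<(\lambda+Ch^2)\|J_1u\|^2$ for every $u\ne0$ in that subspace. In particular $J_1$ is injective on it, and min-max finishes the proof. ∎

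## 3. Analysis at complex energy

### 3.1 An a priori estimate

**Proposition 3.1.** *For non-real $w$ and $u\in H^2(X_j)$,*

$$\|\nu u\|\le C_w\big(\|\gamma u\|_1+h^{-1}\|(A_j-\tau-hw)u\|\big).$$

*Proof.* Put $g=h^{-1}(A_j-\tau-hw)u$. The imaginary and real parts of (2.1) with $v=u$ give

$$|\operatorname{Im}w|\,\|u\|^2\le\|g\|\,\|u\|+\|\nu u\|\,\|\gamma u\|,\qquad \|u\|_1^2\le C\big(\|u\|^2+\|g\|^2+\|\nu u\|\,\|\gamma u\|\big).$$

Pair $g$ with Rellich's multiplier $\zeta(x_1)h\partial_1u$, take the real part and integrate by parts. This gives

$$\|\nu u\|^2\le C\big(\|\gamma u\|_1^2+\|u\|_1^2+\|g\|^2\big).$$

Combining the three inequalities, $\|\nu u\|^2\le C_w(\|\gamma u\|_1^2+\|g\|^2+\|\nu u\|\,\|\gamma u\|)$. ∎

Thus $\|\Lambda_j(w)f\|\le C_w\|f\|_1$ and $\|M(w)\|\le C_w$. Subtracting the exact solution with the same trace, we also obtain

$$(A_j-\tau-hw)u=o(h)\quad\Longrightarrow\quad\Lambda_j(w)\gamma u=\nu u+o(1).\tag{3.1}$$

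### 3.2 The monodromy

Cover almost all of $\mathcal H$ by countably many disjoint pairs $U,\varrho U$ of small open sets. On each pair choose a microlocally unitary Fourier integral operator $\mathcal G$ quantizing $\varrho:U\to\varrho U$, and use $\mathcal G^{-1}$ in the opposite direction.

For periodic $X_j$, the operators $\mathcal G^{-1}\mathcal F_j$ on $U$ and $\mathcal G\mathcal F_j$ on $\varrho U$ are associated with the identity map. Each is therefore a pseudodifferential operator times a constant phase. Its principal symbol has the form

$$e^{i\phi_j(z)},\qquad\phi_j=c_j/h+\ell_j(z),$$

with $c_j$ locally constant and $\ell_j$ real and smooth. Only the sums $\phi_j(z)+\phi_k(\varrho z)$ will matter. They do not depend on $\mathcal G$: each is the usual phase of a closed two-leg loop, consisting of the action divided by $h$, the term $-\oint W\,dt$ and a Maslov constant.

Let $F(z,w)$ be the diagonal $2\times2$ matrix whose $j$-th entry is $e^{i\phi_j(z)+iwt_j(z)}$ if $X_j$ is periodic and $z\in\mathcal H_j$, and $0$ otherwise. For $z\in\mathcal H$ define

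$$S(z,w)=\varkappa(z)F(\varrho z,w)\varkappa(\varrho z)F(z,w),\qquad S^D(z,w)=F(\varrho z,w)F(z,w).\tag{3.2}$$

The matrix $S_h(z)$ in (1.1) is $S(z,0)$. For a contraction $S$ with eigenvalues $\beta_n$ put

$$\Upsilon(S)=-\frac1\pi\sum_n\arg(1-\beta_n),\qquad|\arg|\le\frac\pi2,\quad\arg0=0.$$

Thus $\Upsilon(e^{i\theta})=(\pi-\theta)/2\pi$ for $0<\theta<2\pi$.

Every sequence $h\to0$ has a subsequence along which all the countably many numbers $e^{ic_j/h}$ converge. **From now on we work along such a subsequence and replace these numbers by their limits.** Then $F$, $S$ and $S^D$ no longer depend on $h$.

Let $\mathcal O(z)=\{z,\varrho z\}$ for $z\in\mathcal H$ and $\mathcal O(z)=\{z\}$ otherwise, and put $d\omega=dz/|\mathcal O(z)|$. Let $\mathbf r,\mathbf e,\mathbf m_0,\boldsymbol\varkappa$ be the direct sums of $r,e,m_0,\varkappa$ over $\mathcal O(z)$. For $z\in\mathcal H$ define

$$\mathbf F=\begin{pmatrix}0&F(\varrho z,w)\\F(z,w)&0\end{pmatrix},\qquad\mathbf m(z,w)=\mathbf m_0+2i\,\mathbf e^*\mathbf r^{1/2}\mathbf F(1+\mathbf F)^{-1}\mathbf r^{1/2}\mathbf e.\tag{3.3}$$

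Outside $\mathcal H$ put $\mathbf m=m_0$ and $S=S^D=0$. For $\operatorname{Im}w>0$ we have $\|\mathbf F\|<1$, and hence $\operatorname{Im}\mathbf m\le0$.

The identity $\det(1+PQ)=\det(1+QP)$ and (2.4) give

$$\frac{\det\mathbf m}{\det\mathbf m_0}=\det\big(1-(1+\boldsymbol\varkappa)\mathbf F(1+\mathbf F)^{-1}\big)=\frac{\det(1-\boldsymbol\varkappa\mathbf F)}{\det(1+\mathbf F)}.$$

Since $\mathbf F$ is off-diagonal, this is (1.2).

### 3.3 Action on packets

Let $f$ be a scalar packet at $z$. If $z\in\mathcal H$, let $f^*$ be its image at $\varrho z$ under $\mathcal G^{\pm1}$. For $x=(x_z,x_{\varrho z})\in\mathbb C^2\oplus\mathbb C^2$ write $[x]=fx_z+f^*x_{\varrho z}$. If $z\notin\mathcal H$, only the first term is present.

In case (I), let $Z$ be the set of images of $z$ under compositions of $\Phi_1,\Phi_2$ that contain $\Phi_2$. In case (II) let $Z$ be empty. Let $\mathcal J$ be the closure of the finite sums of packets at points of $Z$, in the seminorm $\limsup_{h\to0}\|\cdot\|$. By (2.2), $Z$ is disjoint from $\mathcal O(z)$ for almost every $z$. So $\mathcal J$ is asymptotically orthogonal to every $[x]$.

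**Proposition 3.2.** *Let $\operatorname{Im}w>0$. For almost every $z\in K$ and all $x\in\bigoplus_{z'\in\mathcal O(z)}E_{z'}$,*

$$M(w)[x]-[\mathbf m(z,w)x]\in\mathcal J,\qquad M(w)\mathcal J\subset\mathcal J.$$

*Proof.* Discard the null set of points whose orbit under $\Phi_1,\Phi_2$ contains a glancing point, a point of $\mathcal H_j$ without a leg, or a point of $\mathcal H_2$ that is not recurrent for $\Phi_2$. On packets in $K$, the operators $\Pi$ and $B$ act as $ee^*$ and $b$. It remains to compute $\Lambda_j$ on a packet $f$ at any point of the orbit. There are three possibilities.

*Elliptic point.* Take $u=\zeta(x_1)\operatorname{Op}(\psi e^{-x_1p_j/h})f$, with $\psi=1$ near the point and supported in $\{p_j>0\}$. Then $(A_j-\tau-hw)u$ has $L^2(Y)$ norm $O(he^{-cx_1/h})$ for each $x_1$, so it is $O(h^{3/2})$ in $L^2(X_j)$. By (3.1), $\Lambda_jf=p_jf+o(1)$.

*Point of $\mathcal H_j$, with $X_j$ periodic.* Apply Proposition 2.2 and (3.1) to $f$ and $f^*$. In the $j$-th component this gives

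$$\Lambda_j[\mathbf r^{-1/2}(1+\mathbf F)x]=[-i\mathbf r^{1/2}(1-\mathbf F)x]+o(1).$$

So $\Lambda_j$ acts as $-i\mathbf r+2i\mathbf r^{1/2}\mathbf F(1+\mathbf F)^{-1}\mathbf r^{1/2}$, as in (3.3).

*Point $z'\in\mathcal H_2$, in case (I).* Put $f_0=f$ and $f_{n+1}=-e^{iwt_2}\mathcal F_2f_n$, so that $f_n$ is a packet at $\Phi_2^nz'$. Evaluate $t_2$ and $r_2$ at the point of the packet that they multiply. Proposition 2.2 and (3.1) give

$$\Lambda_2r_2^{-1/2}(f_n-f_{n+1})=-ir_2^{1/2}(f_n+f_{n+1})+o(1).$$

Summing these identities,

$$\Lambda_2r_2^{-1/2}f=-ir_2^{1/2}(f_0+2f_1+\dots+2f_{n-1}+f_n)+\Lambda_2r_2^{-1/2}f_n+o(1).$$

Take $n$ along the returns of $z'$ to a small neighbourhood of itself. Then $r_2$ stays bounded below and the total time of flight tends to infinity. Since $\operatorname{Im}w>0$ and $\Lambda_2$ is bounded, the term $\Lambda_2r_2^{-1/2}f_n$ becomes arbitrarily small. Hence $\Lambda_2f+ir_2f\in\mathcal J$.

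These formulas prove the first assertion. They also show that $M$ maps packets at points of $Z$ into $\mathcal J$. As $M$ is bounded, it preserves $\mathcal J$. ∎

**Corollary 3.3.** *For $\operatorname{Im}w>0$ and every entire function $\Psi$,*

$$c_h\operatorname{Tr}_{\mathbb V}\Psi(M(w))\to\int_K\operatorname{tr}\Psi(\mathbf m(z,w))\,d\omega.$$

*Proof.* Take Gaussian coherent states in finitely many charts, multiplied by a quadratic partition of unity. They are packets $f_{i,z}$ with $\sum_i\|f_{i,z}\|^2\to1$ and $\sum_i\int f_{i,z}\otimes f_{i,z}\,dz=c_hI$. For $T=\Pi\Psi(M)\Pi$ it follows that

$$c_h\operatorname{Tr}T=\int\sum_{i,v}(Tf_{i,z}v,f_{i,z}v)\,dz,$$

where $v$ runs over an orthonormal basis of $\mathbb C^2$.

The integrand is uniformly bounded. Outside $\overline K$ it tends to zero, and it decays rapidly at infinity. For almost every $z\in K$, Proposition 3.2 shows that it tends to the trace of the $(z,z)$ block of $\Psi(\mathbf m)$. This holds first for polynomials, and then in general because $\|M\|\le C_w$.

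Apply dominated convergence. The factor $1/|\mathcal O(z)|$ appears because $\varrho$ preserves $dz$ and interchanges the two blocks. ∎

## 4. Simple Hamiltonian flow

We now treat the Dirichlet problem. Put $v_j=\mu_j(\Sigma_j)/2\pi$ and

$$G_h(s)=c_h\big(N_j^D(\tau+hs)-\mathcal N_j(\tau)\big)-v_js.$$

If $X_j$ is not periodic, then $G_h(s)\to0$ by Proposition 2.1(c), and we put $\Omega_j^D=0$.

Let $X_j$ be periodic, with period $T(z)=t_j(z)+t_j(\varrho z)$ and phase $\theta(z)=\phi_j(z)+\phi_j(\varrho z)$. Put

$$\Omega_j^D(s)=\frac12\int_{\mathcal H_j}\Upsilon\big(e^{i(\theta+sT)}\big)\,dz.$$

Almost every point of $\Sigma_j$ lies on a leg, and $d\mu_j=dz\,dt$. Therefore

$$v_j=\frac12\int_{\mathcal H_j}\frac{T}{2\pi}\,dz.\tag{4.1}$$

We shall bound the number of eigenvalues in each interval from below. Weyl's law will then show that there is no room for more.

### 4.1 A lower bound

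In this subsection we take $E$ to be the $j$-th coordinate axis and $B=0$, so that $M=\Pi\Lambda_j\Pi$. Only the first two possibilities in the proof of Proposition 3.2 occur, and they apply to every non-real $w$. So both $M(w)$ and $M(w)^*=M(\bar w)$ act on packets by their model matrices, with error $o(1)$.

Let $\tau+hs_n$ be the Dirichlet eigenvalues, with orthonormal eigenfunctions $u_n$. By (2.1), the solution with trace $f$ has Fourier coefficients $(f,\nu u_n)/(w-s_n)$. So (2.5) says that

$$-\tfrac1\pi\operatorname{Im}M(w)=Q_h(P_w),\qquad\text{where}\quad Q_h(g)=\sum_ng(s_n)\,\Pi\nu u_n\otimes\Pi\nu u_n.$$

The model matrix is bounded as $\operatorname{Im}w\to\infty$, so it has a Herglotz representation $-\frac1\pi\operatorname{Im}\mathbf m(z,w)=Q_z(P_w)$. Here $Q_z$ is a nonnegative matrix measure, with a nonzero atom at each pole of $\mathbf m(z,\cdot)$ and no other mass. By (3.3), the poles are the solutions of $\theta(z)+sT(z)\in2\pi\mathbb Z$ when $z\in\mathcal H_j$, and there are none otherwise.

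Any real $g\in C_0(\mathbb R)$ with compact support is a limit of real linear combinations of Poisson kernels in the norm $\sup(1+s^2)|g|$. After a Cayley transform, this is the density of their span in $C(S^1)$. This norm controls $\|Q_h(g)\|$ uniformly in $h$, since $\|M(i)\|\le C$, and it controls $\|Q_z(g)\|$ as well. Hence

$$Q_h(g)[x]=[Q_z(g)x]+o(1).$$

The proof of Corollary 3.3 and Weierstrass approximation now give

$$c_h\operatorname{Tr}\Psi(Q_h(g))\to\int_K\operatorname{tr}\Psi(Q_z(g))\,d\omega\qquad\text{for continuous }\Psi.$$

Let $I$ be a bounded open interval, and choose $g\ge0$ with $\{g>0\}=I$. The rank of $Q_h(g)$ is at most the number of $s_n$ in $I$. Taking $\Psi(x)=\min(1,x/\varepsilon)$ and letting $\varepsilon\to0$, we get

$$\liminf c_h\,\#\{n:s_n\in I\}\ge\tfrac12\operatorname{mes}\{z\in\mathcal H_j:\ I\text{ contains a pole}\}.$$

All but countably many real numbers are poles only for a null set of $z$. Let $s<s'$ be two such numbers. Subdivide $(s,s')$ ever more finely at such numbers, add the inequalities and use Fatou's lemma. The result is

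$$\liminf c_h\,\#\{n:s<s_n<s'\}\ge\frac12\int_{\mathcal H_j}\#\{\text{poles in }(s,s')\}\,dz=v_j(s'-s)+\Omega_j^D(s')-\Omega_j^D(s).\tag{4.2}$$

The equality follows from (4.1) and the definition of the sawtooth function.

### 4.2 Equality

Proposition 2.1(a) and the crude bound $N_j^D(\lambda)\le Ch^{-d}(1+|\lambda|)^{d/2}$ give

$$|G_h(s)|\le C+Ch(1+|s|)^{d+2}.$$

Since $G_h(s)+v_js$ is monotone, Helly's theorem gives a further subsequence along which $G_h$ converges to a bounded function $G$. By (4.2), $G-\Omega_j^D$ is nondecreasing outside a countable set.

By Proposition 2.1(b) and dominated convergence, $\int G(s+s')\chi(s')\,ds'=0$ for all $s$. As $G$ is bounded and $\int\chi=1$, its mean over $[0,R]$ tends to zero as $R\to\pm\infty$. The same holds for $\Omega_j^D$, which is an integral of uniformly bounded periodic functions of mean zero.

Thus the monotone function $G-\Omega_j^D$ tends to zero at both ends of the line, so it vanishes. We have proved the following.

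**Proposition 4.1.** *Along a subsequence, for $j=1,2$, we have $G_h\to\Omega_j^D$ almost everywhere and locally boundedly.*

## 5. Branching Hamiltonian flow

### 5.1 Return to real energy

We return to the given $E$ and $B$. For an invertible matrix $m$ with $\operatorname{Im}m\le0$ and eigenvalues $\beta_n$, put

$$\operatorname{ind}m=-\frac1\pi\sum_n\arg\beta_n,\qquad-\pi\le\arg\beta_n\le0.$$

This is continuous in $m$, and it agrees with the earlier definition for Hermitian $m$. By (1.2) and (2.3), $\mathbf m(z,w)$ is invertible for almost every $z$ and all $w$ with $\operatorname{Im}w>0$. Moreover,

$$\operatorname{ind}\mathbf m=\operatorname{ind}\mathbf m_0+\Upsilon(S)-\Upsilon(S^D).\tag{5.1}$$

Indeed, the two sides agree modulo $2$ by (1.2), are continuous in $w$, and have the same limit as $\operatorname{Im}w\to\infty$. Put

$$\kappa=\int_K\operatorname{ind}m_0\,dz,\qquad\Omega(w)=\frac12\int_{\mathcal H}\Upsilon(S(z,w))\,dz,\qquad\Omega^D(w)=\frac12\int_{\mathcal H}\Upsilon(S^D(z,w))\,dz.$$

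On the real axis $\Omega^D=\Omega_1^D+\Omega_2^D$.

**Proposition 5.1.** *We have $c_h\operatorname{ind}M(s)\to\kappa+\Omega(s)-\Omega^D(s)$ weak-$*$ in $L^\infty(\mathbb R)$.*

*Proof.* Fix $w$ with $\operatorname{Im}w>0$. Let $\beta_n(s)$ be the eigenvalues of $M(s)$, and consider the measure

$$\sigma_h=c_h\int P_w(s)\sum_n\delta_{\beta_n(s)}\,ds.$$

For $t\ge0$ the function $e^{-itM(\cdot)}$ is holomorphic and bounded by $1$ in the upper half-plane. Poisson's formula and Corollary 3.3 give

$$\int e^{-it\beta}\,d\sigma_h(\beta)=c_h\operatorname{Tr}e^{-itM(w)}\to\int_K\operatorname{tr}e^{-it\mathbf m(z,w)}\,d\omega.$$

For $\operatorname{Im}\beta\le0$, the function $e^{-it\beta}$, $t\ge0$, is the Fourier transform of the Cauchy law with centre $\operatorname{Re}\beta$ and width $|\operatorname{Im}\beta|$. For real $\beta$ this law is a point mass. If $\beta\ne0$, it has no atom at $0$ and gives mass $-\pi^{-1}\arg\beta$ to the negative half-line.

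Lévy's continuity theorem and (5.1) therefore yield

$$c_h\int P_w(s)\operatorname{ind}M(s)\,ds=\sigma_h\big((-\infty,0)\big)\to\int_K\operatorname{ind}\mathbf m\,d\omega=\kappa+\Omega(w)-\Omega^D(w).$$

For each $z$, the functions $\Upsilon(S)$ and $\Upsilon(S^D)$ are bounded and harmonic in $w$, and continuous up to the real axis off a discrete set. So the right-hand side is the Poisson integral of its values on the real axis. The functions $c_h\operatorname{ind}M(s)$ are uniformly bounded, and the Poisson kernels span a dense subspace of $L^1$. This proves the claim. ∎

### 5.2 The asymptotics

Put $\Xi_h(s)=c_h\big(N_L(\tau+hs)-\mathcal N_1(\tau)-\mathcal N_2(\tau)\big)$. Adding Propositions 4.1 and 5.1 according to (2.6), we see that $\Omega^D$ cancels:

$$\Xi_h(s)\to(v_1+v_2)s+\kappa+\Omega(s)\quad\text{in the sense of distributions}.\tag{5.2}$$

To evaluate at $s=0$ we need a non-degeneracy condition.

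**(5.3)** No limit of $S_h$ along a sequence $h\to0$ has the eigenvalue $1$ on a set of positive measure.

In case (I), the only eigenvalue of $S_h$ that can be nonzero is

$$\varkappa_{11}(z)\,\varkappa_{11}(\varrho z)\,e^{i(\phi_1(z)+\phi_1(\varrho z))}=e^{i(c/h+\ell(z))},\qquad\operatorname{Im}\ell\ge0,$$

with $c$ locally constant. Condition (3.23) of [1] says that $\{\operatorname{Im}\ell=0,\ \nabla\operatorname{Re}\ell=0\}$ is null. It implies (5.3), because the gradient of a smooth function vanishes almost everywhere on each level set.

In case (II), condition (4.11) of [1] requires that a prescribed number be an eigenvalue of the monodromy only on an asymptotically negligible set. Its quantifiers are not fully written out there. Condition (5.3) is its precise form for the number $1$, the only one needed (compare Remark 4.5 of [1]).

**Theorem 5.2.** *In the setting of Section 2.1, assume (I) or (II), together with (2.3) and (5.3). Then*

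$$N(\tau)=\mathcal N_1(\tau)+\mathcal N_2(\tau)+(2\pi h)^{1-d}\Big(\int_{T^*Y}\operatorname{ind}m_0\,dz+\frac12\int_{\mathcal H}\Upsilon(S_h(z))\,dz\Big)+o(h^{1-d}).$$

*The same formula holds with $N(\tau+o(h))$ on the left.*

*Proof.* It suffices to prove this along a subsequence of any given sequence $h\to0$. Choose the subsequence as in Sections 3.2 and 4.2.

The function $\Upsilon$ is bounded, and it is continuous at contractions without the eigenvalue $1$. By (5.3) and dominated convergence, $\Omega(s)$ is continuous at $s=0$, and $\frac12\int\Upsilon(S_h)\,dz\to\Omega(0)$.

The functions $\Xi_h$ are monotone. So (5.2) gives $\Xi_h(s_h)\to\kappa+\Omega(0)$ whenever $s_h\to0$. By (2.7) we may replace $N_L$ by $N$, which proves (1.1).

Finally, no other term of (1.1) depends on $L$. So $\kappa$ is the same for all large $L$, and its integral may be taken over $T^*Y$. ∎

Since $\Omega(w)\to0$ as $w\to i\infty$, the correction has mean zero in $s$. The other terms are therefore the standard two-term Weyl expression for $A$. In case (I) the correction equals $\int_{\Sigma_1}\Upsilon(e^{i(c/h+\ell)})\,T^{-1}d\mu_1$, which is the term in Theorem 3.4 of [1]. In case (II) it is the trace of the sawtooth function of the monodromy, as in Theorem 4.3 of [1]. The normalizing constants, which [1] leaves to [2], are explicit here.

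### 5.3 Examples and discussion

**Example 5.3.** Let $E$ be spanned by a unit vector $(e_1,e_2)$, and let $B=0$. On $\mathcal H_1\cap\mathcal H_2$, formula (2.4) gives the Fresnel coefficient

$$\varkappa_{11}=\frac{|e_1|^2r_1-|e_2|^2r_2}{|e_1|^2r_1+|e_2|^2r_2}.$$

If $e_1e_2\ne0$, then $|\varkappa_{11}|<1$. In case (I), condition (5.3) then concerns only the zone of total reflection.

**Remark 5.4.** (i) The harmonic oscillator on a half-space, considered in [1], reduces to the compact case. Modify the data outside a large ball to obtain compact manifolds, keeping the form above $\tau+1$ in the far region. The localization used for (2.7), now with scalar cut-offs, shows that eigenvalues near $\tau$ move by $O(h^2)$. Theorem 5.2 allows such a shift.

(ii) In case (I), $\partial X_2$ may have further components carrying the Dirichlet condition. They add their usual term to $\mathcal N_2$, and legs may reflect transversally from them. Proposition 2.2 holds for such legs by successive reflection, and the rest of the proof is unchanged.

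**Problem 5.5.** Dominated convergence gives no rate. Find a quantitative version of Proposition 3.2 that yields the remainder $O(h^{1-d+\delta})$ under stronger dynamical assumptions.
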